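\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\dR}{\mathrm{dR}}

\begin{document}

\title[Locally holomorphic maps and symplectic structures]
{A short proof that locally holomorphic maps yield symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf showed that a locally holomorphic map $f:X^{2n}\to Y^{2n-2}$ with
$2$-dimensional fibers and symplectic target determines, under suitable
hypotheses, a deformation class of symplectic forms on $X$. We give a short,
self-contained proof, in which local almost-complex structures are spliced
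by means of one integral formula and one determinant estimate. The hypothesis
of wrapped critical points proves to be unnecessary, compatibility can be
replaced by taming, and the resulting space of forms is contractible in every
dimension. Gompf's theorems on $4$-manifolds are deduced in full.
\end{abstract}

\maketitle

\section{Introduction}

Thurston \cite{T} observed that a closed, oriented surface bundle over a
symplectic manifold is symplectic when its fiber is nonzero in real homology.
His construction was later extended to Lefschetz fibrations \cite{GS}, to
hyperpencils \cite{G2}, and by Gompf \cite{G1} to maps whose critical points
need only have holomorphic local models. The main theorem of \cite{G1}
(Theorem~2.7 there) depends on a splicing lemma for almost-complex structures
\cite[Lemma~3.2]{G2}, whose proof fills most of a section of \cite{G2} and
requires a technical condition on the critical points. Cavalcanti and Klaasse
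\cite[Section~5]{CK} have adapted that splicing method to log-symplectic
geometry. In this article we replace it by an elementary estimate
(Lemma~\ref{splice}) and shorten the remaining steps. The outcome is a
complete proof of a stronger statement, Theorem~\ref{main}, which assumes no
result of \cite{G1} or \cite{G2}.

We first recall the setting and the $4$-dimensional consequences.

\begin{de}[\cite{G1}]\label{lochol}
A map $f:X\to Y$ of oriented, even-dimensional manifolds is \emph{locally
holomorphic} if near every point it becomes holomorphic in suitable smooth,
orientation-preserving complex coordinates on $X$ and $Y$. We refer to such
coordinates as \emph{charts}.
\end{de}

Suppose that $X$ is closed, $\dim X-\dim Y=2$, and the nonempty fibers have
real dimension $2$. In charts, each fiber $F=f^{-1}(y)$ is then a complex
analytic curve, and we use the following standard facts about such curves.
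The set $K_y$ of points where the subset $F$ fails to be a smooth submanifold
is finite. The surface $F-K_y$ is a complex submanifold in each chart, and
has finite area and finitely many components. The closures $F_i$ of these
are the \emph{irreducible components} of $F$. With their complex orientation
(see Lemma~\ref{fibers}) they carry homology classes, on which de~Rham
classes are evaluated by integration over $F_i-K_y$.

Forms will be smooth, but almost-complex structures need only be continuous.
Symplectic and almost-complex structures on $X$ and $Y$ are required to
induce the given orientations. An oriented tangent $2$-plane is a
\emph{$J$-line} if it has a positive basis of the form $(v,Jv)$. By
continuity of $J$, a limit of $J$-lines is a $J$-line. At regular points,
$\ker df$ carries the preimage orientation, which is its complex orientation
in any chart.

For the rest of this section, let $f:X^4\to\Sigma^2$ be a nonconstant,
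locally holomorphic map of closed, connected, oriented manifolds. By the
identity theorem $f$ is nowhere locally constant, so it is open and onto, and
its fibers are curves. A holomorphic function is locally constant on its
critical set, so there are finitely many critical values, and $K=\bigcup K_y$
is finite. Near any point outside $K$ there are charts with $f(z,w)=z^m$,
where $m$ is the \emph{multiplicity} of the irreducible component through
that point. Hence the tangent planes of the fibers form a smooth, oriented
plane field $L$ on $X-K$. We write $\varphi\in H_2(X;\R)$ for the class of a
regular fiber. It is Poincar\'e dual to $f^*[\Sigma]$, where $[\Sigma]$
denotes the class of an area form of total area $1$.

\begin{thm}[{\cite[Theorem 1.2]{G1}}]\label{exist}
There is a symplectic form on $X$ restricting symplectically to some regular
fiber exactly when $f^*[\Sigma]\ne0$.
\end{thm}

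At the points of $K$, the role of $L$ is taken by a complex structure.

\begin{prop}[{\cite[Proposition 1.3]{G1}}]\label{Jstar}
Let $x\in K$. All almost-complex structures $J$ near $x$ for which $\ker df$
is a $J$-line at each regular point have the same value $J^*$ at $x$. This
applies in particular to the structures given by charts.
\end{prop}

\begin{thm}[{\cite[Theorem 1.4]{G1}}]\label{contractible}
Suppose $f^*[\Sigma]\neq0$. Let $\cS$ consist of the symplectic forms that
are positive on $L$ and tame $J^*$ at each point of $K$.
\begin{itemize}
\item[a)] The space $\cS$ is nonempty and contractible.
\item[b)] A symplectic form lies in $\cS$ if and only if it tames some $J$ on
$X$ whose $J$-lines include the tangent planes of all regular fibers. Such a
$J$ can then be chosen smooth.
\end{itemize}
\end{thm}

\noindent
Taming is recalled in Definition~\ref{tame}. Here and below, the closed forms
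may be given any metrizable vector space topology at least as fine as $C^0$.
This includes the $C^k$-topologies, $0\le k\le\infty$, and the intermediate
Sobolev topologies.

Let $m_i$ denote the multiplicity of $F_i$. We will see that every connected
component $C$ of a fiber satisfies
\begin{equation}\label{qC}
\sum_{F_i\subset C}m_i[F_i]=q_C\,\varphi
\qquad\text{for some rational }q_C>0 .
\end{equation}
Apart from positivity, nothing else restricts the areas of the $F_i$.

\begin{thm}[{\cite[Theorem 1.5]{G1}}]\label{areas}
Suppose $f^*[\Sigma]\ne0$, and fix $J$ as in Theorem~\ref{contractible}(b).
Choose $a>0$, and assign a number $a_i>0$ to each irreducible component of
each fiber so that $\sum_{F_i\subset C}m_ia_i=q_Ca$ for all $C$. Then some
$\omega\in\cS$ tames $J$ and has $\langle[\omega],F_i\rangle=a_i$ for all
$i$.
\end{thm}

The main theorem is stated in Section~2. It is proved in Section~3, where the
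three theorems above are deduced from it.

\begin{proof}[Proof of Proposition~\ref{Jstar}]
Work in a chart centered at $x$. We claim that every complex line in $T_xX$
is a limit of planes $\ker df$ at regular points. Otherwise, choose linear
coordinates $(z,w)$ so that the $w$-axis is not such a limit. Since $\ker df$
is spanned by $(f_w,-f_z)$, the ratio $f_z/f_w$ is bounded near $x$ where it
is defined. By Riemann's extension theorem,
$\partial_z-(f_z/f_w)\partial_w$ extends to a nowhere zero holomorphic vector
field annihilating $f$. In coordinates straightening this field, $f$ is a
nonconstant function of one variable. The fiber is then smooth at $x$,
contradicting $x\in K$.

Thus every complex line in $T_xX$ is a $J$-line. That is, $Jv=\lambda(v)v$
with $\operatorname{Im}\lambda(v)>0$ for each $v\neq0$. For $\C$-independent
$v,v'$, additivity of $J$ gives $\lambda(v)=\lambda(v+v')=\lambda(v')$. So
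$\lambda$ is constant, and $J^2=-1$ forces $\lambda=i$.
\end{proof}

\section{Arbitrary dimensions}

From now on, $f:X^{2n}\to Y^{2n-2}$ is a locally holomorphic map of closed,
oriented manifolds whose nonempty fibers have real dimension $2$, and
$\omega_Y$ is a symplectic form on $Y$.

\begin{de}[cf.\ \cite{G2}]\label{tame}
A $2$-form $\omega$ \emph{tames} an endomorphism $B$ if $\omega(v,Bv)>0$ for
all $v\ne0$. A complex structure is \emph{$\omega$-compatible} if it is tamed
by $\omega$ and preserves $\omega$. An almost-complex structure $J$ on an
open subset of $X$ is \emph{$(\omega_Y,f)$-tame} if $f^*\omega_Y(v,Jv)>0$
whenever $df(v)\ne0$. It is \emph{$(\omega_Y,f)$-compatible} if it also
preserves $f^*\omega_Y$.
\end{de}

A tamed endomorphism has no real eigenvalue, since $\omega(v,sv)=0$. Taming
is an open condition, convex in each of $\omega$ and $B$. A form taming a
complex structure is nondegenerate and induces the complex orientation.

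If $J$ is $(\omega_Y,f)$-tame, then $J$ preserves $\ker df$. Indeed,
$df(v)=0$ implies $f^*\omega_Y(Jv,J^2v)=0$, and hence $df(Jv)=0$. At a
regular point $x$, $J$ therefore induces a complex structure $\bar J$ on
$T_{f(x)}Y$. This is tamed by $\omega_Y$, so it is positively oriented, and
consequently $\ker df_x$ is a $J$-line.

\begin{de}\label{charts}
The map $f$ is \emph{$\omega_Y$-compatibly} (resp.\ \emph{$\omega_Y$-tamely})
\emph{locally holomorphic} if its charts can be chosen so that the complex
structures they induce on $Y$ are $\omega_Y$-compatible (resp.\ tamed by
$\omega_Y$).
\end{de}

The next lemma orients the fibers. Its counterpart \cite[Lemma~2.6]{G1} was
proved by resolution of singularities; the maximum principle suffices.

\begin{lem}\label{fibers}
\leavevmode
\begin{itemize}
\item[a)] The union of the regular fibers is dense in $X$.
\item[b)] For $F=f^{-1}(y)$, all charts induce the same orientation on
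$F-K_y$. With this orientation, the tangent planes of $F-K_y$ are $J$-lines
for every $(\omega_Y,f)$-tame $J$.
\end{itemize}
\end{lem}

\begin{proof}
If a nonempty open set had no regular point, the constant rank theorem,
applied where the rank is largest, would give a fiber of dimension greater
than $2$. Since $f$ is open near regular points, (a) follows from Sard's
theorem.

For (b), it is enough to exhibit each $T_xF$, $x\notin K_y$, as a limit of
planes $\ker df$ at regular points. The limiting orientation is then the
complex one in every chart, and the limit is a $J$-line. Choose a chart
$(z,w)\in\C\times\C^{n-1}$ centered at $x$ with $F=\{w=0\}$. Let $D$ be the
closed ball of small radius $r$, and put $u=|w|^2-r^2|z|^2$. Then $u(x)=0$,
while $u=-r^4$ on $F\cap\partial D$. By (a), there are regular fibers $F'$
passing arbitrarily near $x$. If $F'$ passes near enough, then $u>-r^4/2$
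somewhere on $F'\cap D$, and by compactness $u<-r^4/2$ on
$F'\cap\partial D$. So $u|F'\cap D$ has a maximum at an interior point $x_r$.
For a holomorphic parameter $\tau$ on $F'$, at that point we have
\[
0\ge\partial_\tau\partial_{\bar\tau}u=|dw/d\tau|^2-r^2|dz/d\tau|^2 .
\]
Thus $\ker df_{x_r}$ has slope at most $r$, and tends to $T_xF$ as $r\to0$.
\end{proof}

\begin{thm}\label{main}
Let $f:X^{2n}\to Y^{2n-2}$ as above be $\omega_Y$-compatibly locally
holomorphic, and let $c\in H^2_{\dR}(X)$ be positive on every irreducible
component of every fiber. Let $\J$ be the $C^0$-space of
$(\omega_Y,f)$-compatible almost-complex structures on $X$, and let $\T$ be
the space of symplectic forms taming at least one member of $\J$.
\begin{itemize}
\item[a)] The spaces $\J$ and $\T$ are nonempty and contractible, and exactly
one deformation class of symplectic forms meets $\T$. This class contains a
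form taming a smooth $J_0\in\J$ that satisfies $df\circ J_0=I_0\circ df$ for
a smooth, $\omega_Y$-compatible complex structure $I_0$ on $f^*TY$.
\item[b)] For every $(\omega_Y,f)$-tame $J$ on $X$, there is a closed form
$\eta$ representing $c$ such that $t\eta+f^*\omega_Y$ tames $J$ for all
sufficiently small $t>0$.
\end{itemize}
The theorem also holds with compatibility replaced by taming throughout.
\end{thm}

\begin{remark}
Theorem~2.7 of \cite{G1} consists of (b) and the assertions of (a) other than
contractibility. For $n\ge3$ it assumes in addition that each critical point
$x$ is \emph{wrapped}, meaning that the limits at $x$ of kernels at regular
points span a subspace of real codimension at most $2$ in $\ker df_x$. This
excludes, for instance, the local model
$(z_1,z_2,z_3)\mapsto(z_1^2,z_2^2)$. Gompf removes the assumption when $n=3$,
with an extra condition on $J$ in the uniqueness statement. Whether taming
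can replace compatibility is left open in \cite[Section~2]{G1}.
\end{remark}

\section{Proofs}

Following \cite{G2}, we splice almost-complex structures by taking a convex
combination and retracting it to a complex structure. Two lemmas are needed.
The first says that the retraction preserves taming. The second says that it
is defined on the combinations we use.

For an endomorphism $B$ of a finite-dimensional real vector space, with no
real eigenvalue, set
\begin{equation}\label{j}
j(B)=\frac1\pi\lim_{R\to\infty}\int_{-R}^R(s-B)^{-1}\,ds
=\frac2\pi\int_0^\infty B(s^2-B^2)^{-1}\,ds .
\end{equation}
The second expression comes from the first by pairing $s$ with $-s$.

\begin{lem}\label{retract}
\leavevmode
\begin{itemize}
\item[a)] The map $j$ is smooth, takes values in complex structures, and
fixes each complex structure. If $B,B'$ lie in its domain and $TB=B'T$ for a
linear map $T$, then $Tj(B)=j(B')T$.
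\item[b)] Let $\beta$ be a skew form, possibly degenerate, with
$\beta(w,Bw)\ge0$ for all $w$. Then $\beta(v,Bv)>0$ implies
$\beta(v,j(B)v)>0$.
\item[c)] If $B$ is a convex combination of complex structures preserving a
skew form $\beta$, then $j(B)$ preserves $\beta$.
\end{itemize}
\end{lem}

\noindent
The short proof is at the end of the paper. The map $j$ is Gompf's retraction
$B(-B^2)^{-1/2}$ from \cite[Section~4]{G2}, where (a) and the preservation of
compatibility appear; see also \cite{CGN}. Part (b) answers
\cite[Question~4.3]{G2} affirmatively. Up to factors of $i$, \eqref{j} is
Roberts' integral for the matrix sign function \cite{R},
\cite[Chapter~5]{H}, and (b) parallels the stability of Lyapunov inequalities
under sums and inverses \cite{CL}.

\begin{lem}\label{splice}
Let $J_0,\dots,J_k$ be $(\omega_Y,f)$-tame structures defined near $x\in X$.
Suppose that $df\circ J_0=I_0\circ df$ near $x$, for a continuous complex
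structure $I_0$ on $f^*TY$ tamed by $\omega_Y$. Let $B=\sum t_lJ_l$ be a
convex combination with constant coefficients and $t_0>0$. Then $B_x$ has no
real eigenvalue. The structure $j(B_x)$ is positively oriented and
$(\omega_Y,f)$-tame, and is $(\omega_Y,f)$-compatible if every $J_l$ is.
\end{lem}

\begin{proof}
Choose metrics on $X$ and $Y$ with $|\omega_Y(u,u')|\le|u||u'|$. By
continuity, there are $\varepsilon>0$ and a neighborhood of $x$ over which
\[
t_0\,|v\wedge J_0v|\ge\varepsilon,\qquad
t_0\,\omega_Y(u,I_0u)\ge\varepsilon
\]
for all unit vectors $v\in TX$ and $u\in f^*TY$. At a regular point $p$ of
this neighborhood, $P=\ker df_p$ is a $J_l$-line for every $l$. So $B$
preserves $P$ and induces $\bar B=\sum t_l\bar J_l$ on
$T_pX/P\cong T_{f(p)}Y$, with $\bar J_0=I_0$. Let $\sigma$ be the metric area
form of the oriented plane $P$. For $s\in\R$ and unit vectors $v\in P$,
$u\in T_{f(p)}Y$, we have
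\begin{align*}
|(B-s)v|&\ge\sigma(v,(B-s)v)=\sum t_l\,\sigma(v,J_lv)\ge\varepsilon,\\
|(\bar B-s)u|&\ge\omega_Y(u,(\bar B-s)u)
=\sum t_l\,\omega_Y(u,\bar J_lu)\ge\varepsilon,
\end{align*}
because all summands are nonnegative. Therefore
\[
|\det(B_p-s)|=|\det(B|P-s)|\cdot|\det(\bar B-s)|\ge\varepsilon^{2n}.
\]
The isomorphism $T_pX/P\cong T_{f(p)}Y$ may degenerate as $p\to x$, but this
has no effect on determinants. Since regular points are dense, the bound
holds at $x$, so $s$ is not an eigenvalue of $B_x$.

Moving the coefficients linearly to $(1,0,\dots,0)$ now joins $j(B_x)$ to
$J_0$ through complex structures, so the orientation is correct. The other
claims are Lemma~\ref{retract}(b,c) with $\beta=f^*\omega_Y$.
\end{proof}

\noindent
Passing to a limit at an unwrapped point is also the idea behind Gompf's
treatment of $n=3$ \cite[Addendum~3.3]{G2}. The uniform bound on the
determinant makes it work in general.

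\begin{proof}[Proof of Theorem~\ref{main}]
We start with (b), and use twice the following consequence of compactness.
\begin{itemize}
\item[$(*)$] If $g,h$ are continuous functions on a compact space, $h\ge0$,
and $g>0$ on $h^{-1}(0)$, then $g+Nh>0$ for all large $N$.
\end{itemize}
Fix a closed form $\zeta$ representing $c$, and a fiber $F=f^{-1}(y)$. We add
three exact forms to $\zeta$ to make it tame $J$ on $TX|F$. (If $F$ is empty,
we add nothing.)

First, near each $p\in K_y$ take a form with constant coefficients that tames
$J_p$. It differs from $\zeta$ by an exact form on a ball about $p$. Cutting
off the primitives, we obtain a representative $\zeta_1$ of $c$ that tames
$J$ near $K_y$.

Second, let $S$ be a component of $F-K_y$. By Lemma~\ref{fibers}, $\zeta_1|S$
is positive outside a compact set, and by hypothesis $\int_S\zeta_1>0$.
Choose a compactly supported $\chi:S\to[0,1]$, equal to $1$ on a compact set
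so large that $\int_S\chi\zeta_1>0$ and that $\zeta_1|S$ is positive wherever
$\chi<1$. Scale a positive area form $\mu$ on $S$ so that
$\int_S\chi(\mu-\zeta_1)=0$. Since $S$ is connected, $\chi(\mu-\zeta_1)$ has
a compactly supported primitive on $S$. Extend these primitives, for all $S$,
to a $1$-form on $X$ vanishing near $K_y$, and add its differential to
$\zeta_1$. The result $\zeta_2$ still tames $J$ near $K_y$, and restricts on
each $S$ to the positive form $(1-\chi)\zeta_1+\chi\mu$.

Third, let $Z\subset F-K_y$ be the compact set of points of $F$ at which
$\zeta_2$ does not tame $J$. For $p\in Z$, choose a neighborhood
$U\subset X-K_y$ and a submersion $\psi:U\to\C^{n-1}$ with
$\psi^{-1}(0)=F\cap U$. At each $q\in F\cap U$, $J$ induces a complex
structure on $T_qX/T_qF\cong\C^{n-1}$, continuously in $q$. After composing
$\psi$ with a real linear map, we may assume this structure is standard at
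$p$. After shrinking $U$, it is tamed for every $q$ by the standard form
$d\theta$, where $\theta=\sum x_k\,dy_k$. Choose finitely many such
$(U_l,\psi_l)$, and functions $\chi_l\ge0$ compactly supported in $U_l$ with
$\sum\chi_l>0$ on $Z$. Put $\gamma=\sum\chi_l\,\psi_l^*\theta$. Since
$\theta$ vanishes at the origin,
\[
d\gamma=\sum\chi_l\,\psi_l^*d\theta\qquad\text{on }TX|F .
\]
So $d\gamma(v,Jv)\ge0$ for unit vectors $v\in T_qX$, $q\in F$, with equality
only if $q\notin Z$ or $v\in T_qF$. In both of these cases
$\zeta_2(v,Jv)>0$. By $(*)$, $\zeta_2+N\,d\gamma$ tames $J$ on $TX|F$ for
large $N$.

Write this form as $\zeta+d\alpha_y$. As $X$ is compact, it tames $J$ on
$f^{-1}(V_y)$ for some neighborhood $V_y$ of $y$. We finish with Thurston's
patching argument \cite{T}, in the form used in \cite[Theorem~3.1]{G2}. Take
a finite partition of unity $\{\rho_y\}$ on $Y$ subordinate to $\{V_y\}$, and
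set
\[
\eta=\zeta+d\sum(\rho_y\circ f)\,\alpha_y .
\]
Each $d(\rho_y\circ f)$ vanishes on the $J$-invariant spaces $\ker df$. On
these spaces $\eta$ therefore equals
$\sum(\rho_y\circ f)(\zeta+d\alpha_y)$, which tames $J$. Applying $(*)$ to
$\eta(v,Jv)$ and $f^*\omega_Y(v,Jv)$ on the unit sphere bundle of $X$, with
$t=1/N$, proves (b).

For (a), cover $X$ by finitely many charts as in Definition~\ref{charts}.
They give local complex structures $J_l$ on $TX$ and $I_l$ on $f^*TY$,
$l\ge1$, with $df\circ J_l=I_l\circ df$. Each $I_l$ is $\omega_Y$-compatible,
so each $J_l$ is $(\omega_Y,f)$-compatible. For a smooth partition of unity
$\{\rho_l\}$ subordinate to this cover, put
\[
J_0=j\Big(\sum\rho_lJ_l\Big),\qquad I_0=j\Big(\sum\rho_lI_l\Big).
\]
At each $x$, Lemma~\ref{splice} applies with coefficients $\rho_l(x)$, any
chart with $\rho_l(x)>0$ serving as the distinguished one. So $J_0$ is
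defined and lies in $\J$. The second sum is tamed by $\omega_Y$, so $I_0$ is
defined too. By Lemma~\ref{retract}, both are smooth, $I_0$ is
$\omega_Y$-compatible, and $df\circ J_0=I_0\circ df$. Applying
Lemma~\ref{splice} again, we see that
\[
(t,J)\longmapsto j\big(tJ_0+(1-t)J\big),\qquad0\le t\le1,
\]
contracts $\J$ to $J_0$.

By (b), every member of $\J$, including $J_0$, is tamed by a member of $\T$.
Conversely, every member of $\T$ tames a member of $\J$. Taming is open, and
both spaces are metrizable. Hence there are locally finite partitions of
unity $\{\kappa_l\}$ on $\T$ and $\{\nu_m\}$ on $\J$, with elements
$J'_l\in\J$ and $\omega_m\in\T$, such that $\omega$ tames $J'_l$ whenever
$\kappa_l(\omega)>0$, and $\omega_m$ tames $J$ whenever $\nu_m(J)>0$. Define
\[
\Phi(\omega)=j\Big(\sum\kappa_l(\omega)J'_l\Big),\qquad
\Psi(J)=\sum\nu_m(J)\,\omega_m .
\]
The first sum is tamed by $\omega$, so $\Phi(\omega)$ is defined. By
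Lemma~\ref{retract} with $\beta=\omega$, it is tamed by $\omega$, and hence
positively oriented. By the same lemma with $\beta=f^*\omega_Y$, it lies in
$\J$. Also $\Psi(J)$ tames $J$. We thus have continuous maps $\Phi:\T\to\J$
and $\Psi:\J\to\T$. Both $\omega$ and $\Psi\Phi(\omega)$ tame $\Phi(\omega)$,
so the segment between them lies in $\T$. The identity of $\T$ is therefore
homotopic to a map factoring through $\J$, and $\T$ is contractible.

In particular, $\T$ is a connected, open subset of the space of closed forms
with the $C^0$-norm. Any two of its points are joined by a polygonal path in
$\T$, and a smooth parametrization of this path is a deformation. This proves
(a). For the tame version, omit each use of Lemma~\ref{retract}(c).
\end{proof}

We return to $f:X^4\to\Sigma^2$ as in Section~1, and fix a positive area form
$\omega_\Sigma$. On an oriented plane, every positive complex structure is
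compatible with every positive area form. Thus $f$ is
$\omega_\Sigma$-compatibly locally holomorphic. Since $df=0$ at critical
points, $J$ lies in $\J$ exactly when $\ker df$ is a $J$-line at each regular
point. By Lemma~\ref{fibers}(a) and continuity of $L$, this is equivalent to
the condition on $J$ in Theorem~\ref{contractible}(b), and to $L$ being a
field of $J$-lines. Together with Proposition~\ref{Jstar}, this shows that
$\T\subset\cS$.

\begin{proof}[Proof of \eqref{qC} and Theorem~\ref{areas}]
Deleting the fibers over critical values leaves a fiber bundle whose total
space is connected, since we have removed a set of codimension $2$. The
homology class of the fiber component through a point is locally constant
there, hence constant. So each component of a regular fiber represents the
same positive rational multiple of $\varphi$. If $C$ is a component of a
critical fiber, then $\sum_{F_i\subset C}m_i[F_i]$ is the class of the part
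of a nearby regular fiber lying near $C$. Indeed, by the local models
$z^{m_i}$, the two have the same intersection number with any closed,
oriented surface that avoids $K$ and is transverse to $C$. This proves
\eqref{qC}.

Now let $F_i$ range over the finitely many irreducible components of critical
fibers. We seek a linear functional $c$ on $H_2(X;\R)$ with
$\langle c,\varphi\rangle=a$ and $\langle c,F_i\rangle=a_i$. It exists
provided that these values respect each linear relation
\[
\sum r_im_i[F_i]=r\varphi .
\]
We check this by the argument of Zariski's lemma
\cite[Chapter~III]{BHPV}. Fix $C$, and choose $F_l\subset C$ with $r_l$
maximal. Subtract $r_l$ times \eqref{qC} from the relation, and intersect
with $F_l$. Since $\varphi\cdot F_l=0$, we obtain
\[
\sum_{F_i\subset C}(r_i-r_l)\,m_i\,F_i\cdot F_l=0 .
\]
Distinct complex curves intersect positively wherever they meet. So no term
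is positive, and $r_i=r_l$ for each $F_i$ meeting $F_l$. As $C$ is connected,
the $r_i$ have a common value $r_C$ on $C$. Since $\varphi\ne0$, the relation
now says $\sum r_Cq_C=r$. Hence $\sum r_im_ia_i=\sum r_Cq_Ca=ra$, as needed.

By \eqref{qC}, $c$ also takes the assigned values on components of regular
fibers. Theorem~\ref{main}(b) gives a form
$\eta+t^{-1}f^*\omega_\Sigma\in\T\subset\cS$ taming $J$. It has the required
areas, because $f^*\omega_\Sigma$ vanishes on fibers.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{contractible} and \ref{exist}]
Numbers $a_i$ as in Theorem~\ref{areas} always exist: take them equal on each
$C$. So when $f^*[\Sigma]\ne0$, the previous proof supplies a class $c$ to
which Theorem~\ref{main} applies. Since $\T\subset\cS$,
Theorem~\ref{contractible} follows once we show that each $\omega\in\cS$
tames a smooth member of $\J$.

Charts give a structure $J_1$ near $K$, which $\omega$ tames on a smaller
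neighborhood $U$ of $K$. Over $X-K$, split $TX$ as $L\oplus L^\omega$, where
$L^\omega$ is the $\omega$-orthogonal complement. Choose a smooth $J_2$ there
that preserves both planes and is tamed on each, so that $\omega$ tames
$J_2$. Let $\rho:X\to[0,1]$ be smooth, supported in $U$ and equal to $1$ near
$K$. Then $B=\rho J_1+(1-\rho)J_2$ is tamed by $\omega$ and preserves $L$. By
Lemma~\ref{retract}(a,b), the smooth structure $J=j(B)$ has both properties.
Since $\omega$ is positive on $L$, the planes of $L$ are $J$-lines, so
$J\in\J$.

This also proves sufficiency in Theorem~\ref{exist}. Conversely, a form that
is symplectic on a regular fiber has nonzero integral over each of its
components, so $\varphi\ne0$ by \eqref{qC}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{retract}]
The substitution $s=\tan\vartheta$ turns the second integral of \eqref{j}
into that of $B(\sin^2\vartheta-B^2\cos^2\vartheta)^{-1}$ over $[0,\pi/2]$.
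So $j$ is well defined and smooth. On a generalized eigenspace of the
complexification, write $B=\lambda+E$ with $E$ nilpotent. Then
\[
(s-B)^{-1}=\sum_{k\ge0}E^k(s-\lambda)^{-k-1}.
\]
The terms with $k\ge1$ have integral zero over $\R$. The term with $k=0$ has
principal value $\pm\pi i$, according to the sign of
$\operatorname{Im}\lambda$. Thus $j(B)=\pm i$ on this subspace. It follows
that $j(B)^2=-1$, and that $j(B)=B$ when $B^2=-1$. If $TB=B'T$, then $T$
intertwines the integrands, which completes (a).

For (b), put $w_s=(s-B)^{-1}v$. Then
\[
\beta(v,w_s)=\beta(sw_s-Bw_s,w_s)=\beta(w_s,Bw_s)\ge0 .
\]
The inequality is strict for large $s$, since $sw_s\to v$. Integrating gives
$\beta(v,j(B)v)>0$.

For (c), a complex structure $J$ preserves $\beta$ exactly when it is
skew-adjoint for $\beta$, that is, $\beta(Jv,w)=-\beta(v,Jw)$. This condition
is linear, so $B$ satisfies it. Then $s^2-B^2$ and its inverse are
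self-adjoint for $\beta$ and commute with $B$. Hence the second integrand of
\eqref{j} is skew-adjoint, and so is $j(B)$.
\end{proof}

\end{document}
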